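\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title{Quadratic equations for wonderful group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the wonderful compactification of a complex semisimple adjoint group. We prove that, in the embedding given by the complete linear system of any ample line bundle, the homogeneous ideal of $X$ is generated by quadrics, and we write these quadrics down. The ideals of the orbit closures are generated in degree at most two as well. In particular this applies to the varieties of complete collineations. The proof shows that the centralizers of certain triple tensor products are generated by operators acting on two adjacent factors.
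\end{abstract}

\maketitle

\section*{Introduction.}

Let $G$ be a simply connected semisimple group over $\C$, with weight lattice $\Lambda$ and set of dominant weights $\Lambda^+$. For $\lambda\in\Lambda^+$, let $V(\lambda)$ be the simple module of highest weight $\lambda$, let $\Pi^+(\lambda)$ be the set of its dominant weights, and put
\[
 M(\lambda)=\bigoplus_{a\in\Pi^+(\lambda)}V(a),\qquad
 S(\lambda)=\bigoplus_{a\in\Pi^+(\lambda)}\End(V(a))\subset\End(M(\lambda)).
\]
Let $X$ be the wonderful compactification of the adjoint group of $G$, constructed by De~Concini and Procesi \cite{CP}. Its line bundles $\mathcal L_\lambda$ are indexed by $\Lambda$. The bundle $\mathcal L_\lambda$ is globally generated exactly when $\lambda$ is dominant, and it is ample exactly when $\lambda$ is dominant and regular. In the ample case, the complete linear system identifies $X$ with the closure of the image of $G$ in $\mathbb P(S(\lambda))$. Our purpose is to determine the ideal of this projective variety.

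Faltings \cite{Fa} raised the problem of the projective normality of wonderful compactifications. It was solved for $X$ by Kannan \cite{Ka}, and for all complete symmetric varieties by Chiriv\`i and Maffei \cite{CM2}. Thus the section ring
\[
 A(\lambda)=\bigoplus_{n\geqslant0}\Gamma(X,\mathcal L_{n\lambda})
\]
is generated in degree one. The next problem is whether its relations are generated in degree two, that is, whether $X$ is normally presented in the sense of Mumford \cite{Mu}. To our knowledge this has remained open, even for $G=\mathrm{SL}(n)$, where $X$ is the classical variety of complete collineations.

The analogous statement is known for two subvarieties of $X$. For the closed orbit, which is a flag variety, it is a theorem of Kostant, extended to Schubert varieties by Ramanathan \cite{Ra}. For the closure of a maximal torus, polarized by $\mathcal L_\lambda$, it is due to Gashi and Schedler \cite{GS}. For $X$ itself, the general theorem of Ein and Lazarsfeld \cite{EL} applies when all the coefficients of $\lambda$ are at least $\dim G+2$. Equations of other kinds were studied in \cite{CM1} and \cite{CLM}, for the total coordinate ring of a complete symmetric variety and for affine symmetric spaces, and in \cite{Hi}, for some embeddings in Grassmannians. On the other hand, Kannan's theorem holds for every dominant $\lambda$, while quadraticity does not: for $G=\mathrm{SL}(n)$ the ring $A(\omega_t)$ is the algebra of $t\times t$ minors of a generic matrix, which in general has minimal cubic relations by the work of Bruns, Conca and Varbaro \cite{BCV}.

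We show that ampleness alone is enough.

\begin{teo1}[see Theorem~\ref{teo: quadrics} and Corollary~\ref{cor: orbits}]
Let $\lambda\in\Lambda^+$ be regular. The homogeneous ideal of $X\subset\mathbb P(S(\lambda))$ is generated by the entries of the quadratic equations
\[
 \psi\circ(x\otimes x)=(x\otimes x)\circ\psi,\qquad \psi\in\End_G\big(M(\lambda)\otimes M(\lambda)\big),
\]
in the variable $x\in S(\lambda)$. The ideal of every $G\times G$-orbit closure in $X$ is generated in degree at most two.
\end{teo1}

Kannan's theorem says which simple modules occur in $M(\lambda)\otimes M(\mu)$. To control the relations one needs to understand the multiplicity spaces of a product of three factors, and Theorem~1 is deduced from the following statement.

\begin{teo2}[see Theorem~\ref{teo: centralizer}]
Let $\lambda,\mu,\nu\in\Lambda^+$, with $\lambda$ and $\mu$ regular. Then the algebra $\End_G\big(M(\lambda)\otimes M(\mu)\otimes M(\nu)\big)$ is generated by its subalgebras
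\[
 \End_G\big(M(\lambda)\otimes M(\mu)\big)\otimes1\qquad\text{and}\qquad1\otimes\End_G\big(M(\mu)\otimes M(\nu)\big).
\]
\end{teo2}

The proof does not use the classification of root systems. It is built on the components $V(d)\subset V(a)\otimes V(b)$ for which $d-a$ is an extremal weight of $V(b)$. These are Parthasarathy--Ranga Rao--Varadarajan (PRV) components, and they have multiplicity one. We first prove that the composite of two such inclusions has a nonzero PRV component when the brackets are moved. Next, using canonical bases, we show that a nonzero subspace of a multiplicity space which is stable under the two subalgebras must meet a PRV component. The first result then allows us to pass from this component to all the others.

Section~1 collects facts on weights and tensor products. Section~2 treats the change of brackets, and Section~3 contains the argument with canonical bases. Theorem~2 is proved in Section~4 and Theorem~1 in Section~5. We do not address the Koszul property of $A(\lambda)$, nor complete symmetric varieties other than $X$.

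\section{Preliminaries.}

Fix a maximal torus and a Borel subgroup of $G$. Let $\Phi\supset\Phi^+\supset\{\alpha_i\}_{i\in I}$ be the sets of roots, positive roots and simple roots, let $W$ be the Weyl group, and fix a $W$-invariant Euclidean norm. For $\chi\in\Lambda$ we write $\chi(i)=\langle\chi,\alpha_i^\vee\rangle$, and $\overline\chi$ denotes the dominant element of $W\chi$. We write $\chi\leqslant\chi'$ if $\chi'-\chi$ is a sum of simple roots. If $\gamma=\sum n_i\alpha_i$ and $J\subset I$, put
\[
 \Supp(\gamma)=\{i\in I: n_i\neq0\},\qquad \gamma_J=\sum_{j\in J}n_j\alpha_j.
\]
The set of weights of $V(\lambda)$ is $\Pi(\lambda)=\{\xi\in\Lambda:\overline\xi\leqslant\lambda\}$. If $\xi\in\Pi(\lambda)$ and $\beta$ is a root with $\langle\xi,\beta^\vee\rangle>0$, then $\xi-\beta\in\Pi(\lambda)$. For a $G$-module $V$ and a subset $\mathcal E\subset\Lambda^+$, we denote by $V[\mathcal E]$ the sum of the isotypic components $V[e]$ with $e\in\mathcal E$.

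For $J\subset I$, let $\Phi_J$ be the corresponding subsystem, $W_J$ its Weyl group and $w_J$ the longest element of $W_J$. The weights of $V(c)$ which differ from $c$ by a combination of the $\alpha_j$ with $j\in J$ are the weights of a simple module for the Levi subgroup, and the lowest of them is $w_Jc$. We call $c\in\Lambda^+$ \emph{$J$-minuscule} if $\langle c,\beta^\vee\rangle\leqslant1$ for all $\beta\in\Phi_J$. In that case these weights form the orbit $W_Jc$.

We begin with a way of rounding a weight up to a dominant one. Procedures of this kind are familiar; compare \cite{St}, \cite{Ka} and \cite{GS}.

\begin{lem}\label{lem: rounding}
For every $\chi\in\Lambda$ there is a least dominant weight $\up\chi$ with $\chi\leqslant\up\chi$. It has the following properties.
\begin{itemize}
\item[i)] If $d\in\Lambda^+$ and $\xi\in\Pi(\lambda)$, then $d-\up{d-\xi}\in\Pi(\lambda)$.
\item[ii)] If $\chi-\chi'\in\Phi^+\cup\{0\}$, then $\up\chi-\up{\chi'}\in\Phi^+\cup\{0\}$.
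\item[iii)] Let $a=\up\chi$ and $K=\Supp(a-\chi)$. Then $a(k)\leqslant1$ for all $k\in K$, and no two adjacent vertices $k,l\in K$ satisfy $a(k)=a(l)=1$.
\end{itemize}
\end{lem}

\begin{proof}
Dominant weights $a\geqslant\chi$ exist. If $\chi(i)<0$, then $(a-\chi)(i)>0$, so that $a\geqslant\chi+\alpha_i$. Hence the process which replaces $\chi$ by $\chi+\alpha_i$ whenever $\chi(i)<0$ terminates, and its result is the least dominant weight above $\chi$.

i) If $(d-\xi)(i)<0$, then $\xi(i)>0$ and $\xi-\alpha_i\in\Pi(\lambda)$. So the process never leaves $d-\Pi(\lambda)$.

ii) Run the process on both weights, adding $\alpha_i$ to each of them which is negative at $i$. Their difference $\beta$ changes only if exactly one of them is raised. If only the first is raised, then $\beta(i)<0$ and $\beta+\alpha_i\in\Phi^+$. If only the second is raised, then $\beta(i)>0$ and $\beta-\alpha_i\in\Phi^+\cup\{0\}$.

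iii) Otherwise $a-\alpha_k$, or $a-\alpha_k-\alpha_l$, would be a smaller dominant weight above $\chi$.
\end{proof}

The map $\chi\mapsto\up\chi$ preserves the order. In particular, $\chi\leqslant\chi'\leqslant\up\chi$ implies $\up{\chi'}=\up\chi$.

\begin{lem}\label{lem: minuscule}
Let $c\in\Lambda^+$ and $\sigma\geqslant0$ satisfy $\up{c-\sigma}=c$. Let $J\subset I$ be connected, and suppose that $\sigma_J\neq0$ and $\sigma(j)\geqslant0$ for all $j\in J$.
\begin{itemize}
\item[i)] The weight $c$ is $J$-minuscule.
\item[ii)] If $\sigma(j)\geqslant1$ for all $j\in J$, then $c-w_Jc\leqslant\sigma_J$.
\end{itemize}
\end{lem}

\begin{proof}
We use two standard facts on an irreducible root system (see \cite{St}). The highest short root is the least nonzero dominant element of the root lattice. A minuscule or zero weight is the least dominant element of its class modulo the root lattice. Note also that $\sigma_J(j)\geqslant\sigma(j)$ for $j\in J$.

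i) Let $\theta$ be the highest short root of $\Phi_J$, so that $\theta\leqslant\sigma_J$ and $\theta^\vee$ is the highest coroot. If $\langle c,\theta^\vee\rangle\geqslant2$, then $c-\theta$ is a weight of $V(c)$ of smaller norm than $c$. This gives $c-\sigma\leqslant\overline{c-\theta}<c$, against the hypothesis.

ii) On $\Phi_J$, the weight $c$ restricts to zero or to a fundamental weight. Hence $\sigma_J-c$ restricts to a dominant weight. It is congruent modulo $\mathbb Z\Phi_J$ to $-w_Jc$, which restricts to a minuscule or zero weight. Therefore $\sigma_J-c\geqslant-w_Jc$.
\end{proof}

\begin{lem}\label{lem: three}
If $c$ is $J$-minuscule and $k\notin J$, then $(w_Jc)(k)\leqslant c(k)+3$.
\end{lem}

\begin{proof}
We claim that, for $\zeta,\zeta'\in W_Jc$, the difference $\zeta-\zeta'$ is a sum of pairwise orthogonal roots $\gamma\in\Phi_J$ with $\langle\zeta,\gamma^\vee\rangle=1=-\langle\zeta',\gamma^\vee\rangle$. If $\zeta\neq\zeta'$, they lie in no common closed chamber of $W_J$, so there is one root $\gamma$ with these pairings. Then $\zeta-\gamma$ and $\zeta'+\gamma$ belong to $W_Jc$, and $\zeta-\gamma$ is closer to $\zeta'$ than $\zeta$ is. Let $\gamma'$ be one of the roots given by induction for the pair $(\zeta-\gamma,\zeta')$. The inequalities $\langle\zeta,\gamma'^\vee\rangle\leqslant1$ and $\langle\zeta'+\gamma,\gamma'^\vee\rangle\geqslant-1$ force $\langle\gamma,\gamma'^\vee\rangle=0$, which proves the claim.

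Write $c-w_Jc=\sum\gamma_s$ accordingly. Since $\alpha_k$ is not in the span of $\Phi_J$, Bessel's inequality gives
\[
 \sum_s|\langle\gamma_s,\alpha_k^\vee\rangle|\leqslant\sum_s\langle\gamma_s,\alpha_k^\vee\rangle\langle\alpha_k,\gamma_s^\vee\rangle<4.\qedhere
\]
\end{proof}

We turn to tensor products. By \cite{PRV}, the multiplicity of $V(d)$ in $V(a)\otimes V(b)$ is the dimension of the space of vectors of weight $d-a$ in $V(b)$ which are killed by $E_i^{a(i)+1}$ for every $i$, where $E_i$ is a root vector for $\alpha_i$. Hence the multiplicity is zero unless $d-a\in\Pi(b)$, and
\begin{equation}\label{eq: one}
 \dim\Hom_G\big(V(d),V(a)\otimes V(\overline{d-a})\big)=1\qquad\text{for all }a,d\in\Lambda^+.
\end{equation}

\begin{lem}[{\cite[Lemma~3.2]{Ka}}]\label{lem: kannan}
If $\lambda,\mu\in\Lambda^+$ and $d\in\Pi^+(\lambda+\mu)$, then $V(d)\subset V(a)\otimes V(b)$ for some $a\in\Pi^+(\lambda)$ and $b\in\Pi^+(\mu)$.
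\end{lem}

Indeed, by Lemma~\ref{lem: rounding} i) and \eqref{eq: one}, one may take $a=\up{d-\mu}$ and $b=\overline{d-a}$. We will also need Kostant's strengthened form of the PRV conjecture, which was proved by Kumar.

\begin{teo}[\cite{Ku}]\label{teo: PRV}
Let $v_\eta\in V(b)$ and $v_\zeta\in V(c)$ be nonzero vectors of weights $\eta\in Wb$ and $\zeta\in Wc$. Then $V(\overline{\eta+\zeta})$ occurs exactly once in the submodule of $V(b)\otimes V(c)$ generated by $v_\eta\otimes v_\zeta$.
\end{teo}

\section{Associativity of PRV components.}

Let $a,d,\kappa$ be any three dominant weights, and put
\[
 b=\overline{d-a},\qquad c=\overline{\kappa-d},\qquad e=\overline{\kappa-a}.
\]
By \eqref{eq: one} there are inclusions, unique up to scalars,
\[
 V(\kappa)\longrightarrow V(d)\otimes V(c)\longrightarrow V(a)\otimes V(b)\otimes V(c).
\]
Let $\iota$ be their composite.

\begin{prop}\label{prop: link}
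There is a $G$-morphism $\varphi:V(b)\otimes V(c)\to V(e)$ such that $(1\otimes\varphi)\circ\iota\neq0$.
\end{prop}

The proof realizes the three modules $V(a)$, $V(d)$, $V(\kappa)$ in a degree of cohomology of the flag variety chosen so that the last step $\kappa-d$ becomes dominant. Higher cohomology was used in the study of PRV components by Dimitrov and Roth \cite{DR}.

Let $B^-$ be the opposite Borel subgroup, and for a $B^-$-module $N$ put $H^i(N)=R^i\Ind_{B^-}^G N$. Let $w\cdot\chi=w(\chi+\rho)-\rho$ be the dot action. For $y\in\Lambda^+$, the Borel--Weil--Bott theorem says that $H^{\ell(w)}(\C_{w\cdot y})=V(y)$, and that $H^*(\C_\chi)[y]=0$ if $\chi\notin W\cdot y$. If $V$ is a $G$-module, then $H^i(N\otimes V)=H^i(N)\otimes V$, naturally in $N$ and in $V$ (see \cite[I.4.8 and II.5.5]{Ja}).

\begin{lem}\label{lem: bott}
Let $x,y\in\Lambda^+$ and $w\in W$. If $N$ is a $B^-$-subquotient of $V(\overline{y-x})$ in which the weight $w(y-x)$ does not occur, then $H^*(\C_{w\cdot x}\otimes N)[y]=0$.
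\end{lem}

\begin{proof}
Otherwise $w\cdot x+\xi=wu\cdot y$ for some weight $\xi$ of $N$ and some $u\in W$. Then $w^{-1}\xi=u(y+\rho)-(x+\rho)$, and $u\neq1$ by hypothesis. As $x+\rho$ and $y+\rho$ are dominant and regular, we get $|\xi|>|y-x|$. This is impossible for a weight of $V(\overline{y-x})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: link}]
Choose $w\in W$ with $w(\kappa-d)=c$, and put $\ell=\ell(w)$, $\chi=w\cdot a$ and $\eta=w(d-a)$. Then
\[
 \chi+\eta=w\cdot d,\qquad\chi+\eta+c=w\cdot\kappa,\qquad\overline{\eta+c}=e.
\]
By Theorem~\ref{teo: PRV} there is a $G$-morphism $\varphi:V(b)\otimes V(c)\to V(e)$ with $\varphi(v_\eta\otimes v_c)\neq0$.

Let $F\subset V(b)$ be the sum of the weight spaces of weight $\leqslant\eta$, and let $F'\subset V(e)$ be the sum of those of weight $\leqslant\eta+c$. These are $B^-$-submodules with quotients $\C_\eta$ and $\C_{\eta+c}$, and $\varphi$ maps $F\otimes V(c)$ into $F'$. The weight $\eta+c$ occurs just once in $F\otimes V(c)$. Therefore the composites
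\begin{equation}\label{eq: composites}
 F\otimes V(c)\xrightarrow{\ \varphi\ }F'\longrightarrow\C_{\eta+c},\qquad
 F\otimes V(c)\longrightarrow\C_\eta\otimes V(c)\longrightarrow\C_{\eta+c}
\end{equation}
agree up to a nonzero scalar.

Tensor with $\C_\chi$ and apply $H^\ell$. Lemma~\ref{lem: bott} and the long exact sequences show that both maps
\[
 V(a)\otimes V(b)\longleftarrow H^\ell(\C_\chi\otimes F)\longrightarrow H^\ell(\C_{w\cdot d})=V(d)
\]
are isomorphisms on the $V(d)$-isotypic components. For the same reason, the maps
\[
 H^\ell(\C_{w\cdot d})\otimes V(c)\longrightarrow H^\ell(\C_{w\cdot\kappa})=V(\kappa),\qquad
 H^\ell(\C_\chi\otimes F')\longrightarrow V(a)\otimes V(e)
\]
are isomorphisms on the $V(\kappa)$-isotypic components. Hence $\iota$ lifts to a map
\[
 \tilde\iota:V(\kappa)\longrightarrow H^\ell(\C_\chi\otimes F)[d]\otimes V(c)\subset H^\ell(\C_\chi\otimes F\otimes V(c)),
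\]
and the second composite in \eqref{eq: composites} carries $\tilde\iota$ to a nonzero map into $H^\ell(\C_{w\cdot\kappa})$. So does the first composite. Thus $\varphi$ carries $\tilde\iota$ to a nonzero map into $H^\ell(\C_\chi\otimes F')$. This map remains nonzero in $V(a)\otimes V(e)$, where it equals $(1\otimes\varphi)\circ\iota$.
\end{proof}

\section{Minimal triples.}

In this section we study a product $V(a)\otimes V(b)\otimes V(c)$ in which the highest weights cannot be lowered by applying Lemma~\ref{lem: kannan} to two adjacent factors. For a product of two factors, such a minimality condition is the one defining the low triples of \cite{CM2}.

Let $\mathbf B(a)$ be the crystal of $V(a)$, with highest element $u_a$. We follow the convention of \cite{Kas}: the operator $\tilde f_i$ acts on the first factor of $x\otimes y$ if $\varphi_i(x)>\varepsilon_i(y)$, and on the second factor otherwise. Then $\tilde e_i$ kills $x\otimes y$ if and only if $\varepsilon_i(x)=0$ and $\varepsilon_i(y)\leqslant\varphi_i(x)$. By the \emph{type} of an element of a crystal we mean the highest weight of its connected component. A subset $\mathcal E\subset\Pi^+(\lambda)$ is an \emph{upper set} if $e\in\mathcal E$ and $e\leqslant e'\in\Pi^+(\lambda)$ imply $e'\in\mathcal E$.

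\begin{teo}[{see \cite[Chapter~27]{Lu}}]\label{teo: based}
The module $V(a)\otimes V(b)\otimes V(c)$ has a basis of weight vectors, indexed in a weight-preserving way by $\mathbf B(a)\otimes\mathbf B(b)\otimes\mathbf B(c)$, with the following properties.
\begin{itemize}
\item[i)] If $\mathcal D\subset\Pi^+(a+b)$ is an upper set, then $(V(a)\otimes V(b))[\mathcal D]\otimes V(c)$ is spanned by the vectors indexed by those $x\otimes y\otimes z$ for which $x\otimes y$ has type in $\mathcal D$.
\item[ii)] If $\mathcal E\subset\Pi^+(b+c)$ is an upper set, then $V(a)\otimes(V(b)\otimes V(c))[\mathcal E]$ is spanned by the vectors indexed by those $x\otimes y\otimes z$ for which $y\otimes z$ has type in $\mathcal E$.
\end{itemize}
\end{teo}

This is the canonical basis of the tensor product, specialized at $v=1$. In a based module, the sum of the isotypic components over an upper set is a based submodule \cite[27.1.8]{Lu}. This persists after tensoring with a based module, by the uniqueness statement in \cite[27.3.2]{Lu}. Finally, the basis of a triple product does not depend on the brackets \cite[27.3.6]{Lu}.

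\begin{cor}\label{cor: based}
Let $\mathcal E\subset\Pi^+(b+c)$ be an upper set, and suppose that $V(\kappa)$ occurs in
\[
 \big((V(a)\otimes V(b))[d]\otimes V(c)\big)\cap\big(V(a)\otimes(V(b)\otimes V(c))[\mathcal E]\big).
\]
Then $\mathbf B(a)\otimes\mathbf B(b)\otimes\mathbf B(c)$ has a highest weight element $u_a\otimes y\otimes z$ such that $\wt y=d-a$, $\wt z=\kappa-d$, and the type of $y\otimes z$ belongs to $\mathcal E$.
\end{cor}

\begin{proof}
Intersect $V(a)\otimes(V(b)\otimes V(c))[\mathcal E]$ with the submodules of Theorem~\ref{teo: based} i) for the upper sets $\{d'\geqslant d\}$ and $\{d'>d\}$. The quotient of the two intersections contains $V(\kappa)$. Its character is that of the set of all $x\otimes y\otimes z$ with $x\otimes y$ of type $d$ and $y\otimes z$ of type in $\mathcal E$. This set is a union of connected components, so it contains a highest weight element of weight $\kappa$. For such an element $x\otimes y$ is highest as well, whence $x=u_a$ and $a+\wt y=d$.
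\end{proof}

\begin{prop}\label{prop: crystal}
Let $\mu\in\Lambda^+$ be regular and let $b\in\Pi^+(\mu)$. Let $u_a\otimes y\otimes z$ be a highest weight element of $\mathbf B(a)\otimes\mathbf B(b)\otimes\mathbf B(c)$, put $d=a+\wt y$, and let $e$ be the type of $y\otimes z$. Suppose that
\begin{gather}
 \up{d-a}=b,\qquad\up{d-b}=a,\label{eq: D}\\
 \up{e-c}=b,\qquad\up{e-\mu}=c.\label{eq: E}
\end{gather}
Then $\wt z\in Wc$.
\end{prop}

\begin{proof}
Put
\[
 \sigma=\mu-b,\quad K=\Supp(a+b-d),\quad K'=\Supp(b+c-e),\quad J=\{j\in I:b(j)\leqslant1\}.
\]
Both $e-b$ and $c-\sigma$ lie between $e-\mu$ and $c$, so $\up{e-b}=\up{c-\sigma}=c$. Lemma~\ref{lem: rounding} iii) gives $K\cup K'\subset J$, together with $a(k)\leqslant1$ for $k\in K$ and $c(k)\leqslant1$ for $k\in K'$.

Let $u_b\otimes z_0$ be the highest element in the component of $y\otimes z$, so that $\wt z_0=e-b$. We first show that $y\otimes z$ is obtained from $u_b\otimes z_0$ by operators $\tilde f_j$ with $j\in J$. Apply to $y\otimes z$ the operators $\tilde e_j$ with $j\in J$ for as long as possible. Since $\Supp(b-\wt y)=K\subset J$, the result has the form $u_b\otimes z_1$. It is obtained from $u_b\otimes z_0$ by a sequence of lowering operators, all of which act on the second factor. Suppose that some of them has index outside $J$, and let $\tilde f_k$ be the first one, applied to $u_b\otimes z'$. Then $\Supp(c-\wt z')\subset J$, so $\varepsilon_k(z')=0<b(k)$, and $\tilde f_k$ acts on the first factor. This contradiction proves the assertion.

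In particular $\Supp(c-\wt z)\subset J$. The subcrystals generated from $u_b$ and $u_c$ by the $\tilde f_j$ with $j\in J$ are products over the connected components $C$ of $J$. Let $y_C$, $z_C$, $z_{0,C}$ be the factors of $y$, $z$, $z_0$. Then $y_C\otimes z_C$ is obtained from $u_b\otimes z_{0,C}$ by operators $\tilde f_j$ with $j\in C$, and it suffices to prove that $\wt z_C\in W_Cc$ for every $C$.

Since $\mu$ is regular, $\sigma(j)\geqslant0$ for $j\in C$. If $\sigma_C\neq0$, then $c$ is $C$-minuscule by Lemma~\ref{lem: minuscule} i), and we are done.

Suppose that $\sigma_C=0$. Then $\sigma(j)\leqslant0$, hence $b(j)=1$, for all $j\in C$. By Lemma~\ref{lem: rounding} iii), neither $K\cap C$ nor $K'\cap C$ contains two adjacent vertices. Consequently $c(k)=1$ for $k\in K'\cap C$, and
\[
 y_C=\prod_{k\in K\cap C}\tilde f_k\,u_b,\qquad z_{0,C}=\prod_{k\in K'\cap C}\tilde f_k\,u_c .
\]
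In particular $\wt z_{0,C}\in W_Cc$. We finish by showing that $z_C=z_{0,C}$.

If $k\in K\cap C$, then $d(k)=a(k)-1\leqslant0$. As $u_a\otimes y\otimes z$ is highest, we have $\varepsilon_k(z)\leqslant d(k)$, so $\varepsilon_k(z_C)=0$. It follows that $y_C\otimes z_C=\prod_{k\in K\cap C}\tilde f_k(u_b\otimes z_C)$. Hence $u_b\otimes z_C$ is also obtained from $u_b\otimes z_{0,C}$ by a sequence of operators $\tilde f_j$ with $j\in C$, all acting on the second factor. Now, if $j\in C\smallsetminus K'$, then $\varepsilon_j(z_{0,C})=0$ and $\tilde f_j$ acts on the first factor of $u_b\otimes z_{0,C}$. If $j\in C\cap K'$, then $\tilde f_jz_{0,C}=0$. So the sequence is empty.
\end{proof}

\section{Centralizers.}

Fix $\lambda,\mu,\nu\in\Lambda^+$ and put $M=M(\lambda)\otimes M(\mu)\otimes M(\nu)$. Let $\mathcal A\subset\End_G(M)$ be the algebra generated by
\[
 \mathcal A_{12}=\End_G\big(M(\lambda)\otimes M(\mu)\big)\otimes1,\qquad
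 \mathcal A_{23}=1\otimes\End_G\big(M(\mu)\otimes M(\nu)\big).
\]
It acts on the multiplicity spaces $H_\kappa=\Hom_G(V(\kappa),M)$. Give each simple module a Hermitian product invariant under a fixed compact form of $G$. Then $\mathcal A$ is closed under adjoints, so the orthogonal complement of an $\mathcal A$-submodule of $H_\kappa$ is again a submodule.

The algebra $\mathcal A$ contains the orthogonal projections onto the summands $V(a)\otimes V(b)\otimes V(c)$ of $M$. It also contains the projections $p_{d,c}$ and $q_{a,e}$ onto
\[
 \big(M(\lambda)\otimes M(\mu)\big)[d]\otimes V(c)\qquad\text{and}\qquad V(a)\otimes\big(M(\mu)\otimes M(\nu)\big)[e].
\]
For $d\in\Pi^+(\lambda+\mu)$ and $c\in\Pi^+(\nu)$ we have
\begin{equation}\label{eq: block}
 p_{d,c}H_\kappa=\Hom_G\big(V(d),M(\lambda)\otimes M(\mu)\big)\otimes\Hom_G\big(V(\kappa),V(d)\otimes V(c)\big).
\end{equation}
The first factor is nonzero by Lemma~\ref{lem: kannan}, and it is a simple $\mathcal A_{12}$-module. The same applies to $q_{a,e}$ and $\mathcal A_{23}$.

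\begin{dfn}
Put $\mathcal D_\kappa=\{d\in\Pi^+(\lambda+\mu):\kappa-d\in\Pi(\nu)\}$. The \emph{PRV blocks} of $H_\kappa$ are the subspaces
\[
 P(d)=p_{d,\,\overline{\kappa-d}}\,H_\kappa,\qquad Q(a)=q_{a,\,\overline{\kappa-a}}\,H_\kappa,
\]
where $d\in\mathcal D_\kappa$, and where $a\in\Pi^+(\lambda)$ satisfies $\kappa-a\in\Pi(\mu+\nu)$.
\end{dfn}

By \eqref{eq: one}, each PRV block is a simple module over $\mathcal A_{12}$ or over $\mathcal A_{23}$. It is also the image of a projection belonging to $\mathcal A$. Hence, for every $\mathcal A$-submodule $N\subset H_\kappa$, a PRV block is contained either in $N$ or in $N^\perp$.

\begin{lem}\label{lem: one block}
If $\mu$ is regular, then every nonzero $\mathcal A$-submodule $N\subset H_\kappa$ contains $P(d)$ for some $d\in\mathcal D_\kappa$.
\end{lem}

\begin{proof}
The module $N$ is the direct sum of the spaces
\[
 N(a,b,c)=N\cap\Hom_G\big(V(\kappa),V(a)\otimes V(b)\otimes V(c)\big).
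\]
Among the triples with $N(a,b,c)\neq0$, choose $c$ minimal, then $b$ minimal for this $c$, and then $a$ minimal for these $b$ and $c$.

Suppose that $q_{a,e}N(a,b,c)\neq0$, and that $e\leqslant b'+c'$ with $b'\in\Pi^+(\mu)$ and $c'\in\Pi^+(\nu)$. By Lemma~\ref{lem: kannan} we have $V(e)\subset V(b'')\otimes V(c'')$ for some $b''\leqslant b'$ and $c''\leqslant c'$, and the action of $\mathcal A_{23}$ gives $N(a,b'',c'')\neq0$. Apply this with $(b',c')=(\mu,\up{e-\mu})$ and with $(b',c')=(\up{e-c},c)$. Since $\up{e-\mu}\leqslant c$ and $\up{e-c}\leqslant b$, minimality shows that $e$ satisfies \eqref{eq: E}. The set $\mathcal E$ of all $e\in\Pi^+(b+c)$ satisfying \eqref{eq: E} is an upper set, and we have shown that every element of $N(a,b,c)$ takes values in $V(a)\otimes(V(b)\otimes V(c))[\mathcal E]$.

Now choose $d$ with $p_{d,c}N(a,b,c)\neq0$. The same argument with $\mathcal A_{12}$, applied to the pairs $(a,\up{d-a})$ and $(\up{d-b},b)$, shows that $d$ satisfies \eqref{eq: D}. Since $p_{d,c}N(a,b,c)\subset N(a,b,c)$, Corollary~\ref{cor: based} applies, and Proposition~\ref{prop: crystal} gives $\kappa-d\in Wc$. Thus $N$ meets $P(d)$ nontrivially, and therefore contains it.
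\end{proof}

\begin{lem}\label{lem: all blocks}
If $\mu$ is regular, then an $\mathcal A$-submodule $N\subset H_\kappa$ which contains one of the blocks $P(d)$ contains all of them.
\end{lem}

\begin{proof}
Let $d\in\mathcal D_\kappa$ and $a\in\Pi^+(\lambda)$ satisfy $d-a\in\Pi(\mu)$. The map $\iota$ of Section~2 belongs to $P(d)$, and by Proposition~\ref{prop: link} it is not orthogonal to $Q(a)$. Hence $P(d)\subset N$ if and only if $Q(a)\subset N$.

Next let $d,d'\in\mathcal D_\kappa$ be such that $\beta=d-d'$ is a positive root. Since $\mu$ is regular, $\mu-\beta\in\Pi(\mu)$. Put
\[
 a=\up{d-\mu}=\up{d'-(\mu-\beta)}.
\]
Then $a\leqslant\lambda$, and by Lemma~\ref{lem: rounding} i) both $d-a$ and $d'-a$ belong to $\Pi(\mu)$. Therefore $P(d)\subset N$ if and only if $P(d')\subset N$.

Finally let $d\in\mathcal D_\kappa$ be arbitrary. Choose weights $\kappa-d=\zeta_0,\zeta_1,\ldots,\zeta_m=\nu$ of $V(\nu)$ such that each $\zeta_{s+1}-\zeta_s$ is a simple root, and put $d_s=\up{\kappa-\zeta_s}$. Then $d_s\leqslant d_0=d$, and $d_s\in\mathcal D_\kappa$ by Lemma~\ref{lem: rounding} i). By Lemma~\ref{lem: rounding} ii), each $d_s-d_{s+1}$ is a positive root or zero. So $P(d)\subset N$ if and only if $P(\up{\kappa-\nu})\subset N$, and the last condition does not depend on $d$.
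\end{proof}

\begin{prop}\label{prop: simple}
If $\mu$ is regular, then every nonzero $H_\kappa$ is a simple $\mathcal A$-module.
\end{prop}

\begin{proof}
If a submodule $N$ and its complement $N^\perp$ were both nonzero, then by Lemmas~\ref{lem: one block} and~\ref{lem: all blocks} they would contain a common nonzero block.
\end{proof}

It remains to distinguish these modules from each other.

\begin{prop}\label{prop: distinct}
Suppose that $\lambda$ and $\mu$ are regular. If $H_\kappa$ and $H_{\kappa'}$ are isomorphic nonzero $\mathcal A$-modules, then $\kappa=\kappa'$.
\end{prop}

\begin{proof}
The same projections $p_{d,c}$ act nontrivially on the two modules. So, by \eqref{eq: block}, for all $d\in\Pi^+(\lambda+\mu)$ and $c\in\Pi^+(\nu)$,
\begin{equation}\label{eq: same}
 V(\kappa)\subset V(d)\otimes V(c)\iff V(\kappa')\subset V(d)\otimes V(c).
\end{equation}
Among the pairs for which these inclusions hold, choose $c$ minimal, and then $d$ minimal for this $c$. As in the proof of Lemma~\ref{lem: one block}, Lemma~\ref{lem: kannan} gives
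\[
 c=\up{\kappa-\lambda-\mu},\qquad d=\up{\kappa-c}=\up{\kappa'-c}.
\]
Put $J=\{j\in I:d(j)\leqslant1\}$ and $\sigma=\lambda+\mu-d$. By Lemma~\ref{lem: rounding} iii), the supports of $d+c-\kappa$ and of $d+c-\kappa'$ are contained in $J$. Moreover $\up{c-\sigma}=c$, because $\kappa-\lambda-\mu\leqslant c-\sigma\leqslant c$, and $\sigma(i)\geqslant2-d(i)$ for all $i\in I$. Applying Lemma~\ref{lem: minuscule} to each component of $J$, we find that $c$ is $J$-minuscule and that $c-w_Jc\leqslant\sigma$. Hence the weight
\[
 d^\sharp=\kappa-w_Jc
\]
satisfies $d^\sharp\leqslant d+c-w_Jc\leqslant\lambda+\mu$.

We claim that $d^\sharp$ is dominant. For $j\in J$ we have $(w_Jc)(j)\leqslant0$, so $d^\sharp(j)\geqslant0$. Let $k\notin J$, so that $d(k)\geqslant2$ and $\kappa(k)\geqslant d(k)+c(k)$. If $d(k)\geqslant3$, then $d^\sharp(k)\geqslant0$ by Lemma~\ref{lem: three}. If $k$ is not adjacent to $J$, then $(w_Jc)(k)=c(k)$, and again $d^\sharp(k)\geqslant0$. In the remaining case $d(k)=2$ and $k$ is adjacent to $J$. Then Lemma~\ref{lem: minuscule} i) applies to the connected component of $k$ in $J\cup\{k\}$, and it gives $(w_Jc)(k)\leqslant1<\kappa(k)$. This proves the claim.

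By \eqref{eq: one} we have $V(\kappa)\subset V(d^\sharp)\otimes V(c)$, and by \eqref{eq: same} the same holds for $\kappa'$. So
\[
 \kappa'-d^\sharp=w_Jc+(\kappa'-\kappa)
\]
is a weight of $V(c)$. It differs from $c$ by a combination of the $\alpha_j$ with $j\in J$, hence it is $\geqslant w_Jc$. Thus $\kappa'\geqslant\kappa$, and by symmetry $\kappa=\kappa'$.
\end{proof}

\begin{teo}\label{teo: centralizer}
If $\lambda$ and $\mu$ are regular, then $\mathcal A=\End_G(M)$.
\end{teo}

\begin{proof}
We have $\End_G(M)=\prod_\kappa\End(H_\kappa)$. By Propositions~\ref{prop: simple} and~\ref{prop: distinct}, the nonzero $H_\kappa$ are simple and pairwise non-isomorphic $\mathcal A$-modules. The statement follows from the density theorem.
\end{proof}

\section{Equations.}

We recall the description of the sections of line bundles on $X$, for which we refer to \cite[\S8]{CP}, \cite{Ka} and \cite[Chapter~6]{BK}. For $\lambda\in\Lambda$, let $R_\lambda\subset\C[G]$ be the span of the matrix coefficients of the modules $V(a)$ with $a\leqslant\lambda$. Pulling back to $G$ identifies $\Gamma(X,\mathcal L_\lambda)$ with $R_\lambda$, and the product of sections with the product of functions. For dominant $\lambda$ and $\mu$ we have $R_\lambda=S(\lambda)^*$, and $R_\lambda R_\mu=R_{\lambda+\mu}$ by Lemma~\ref{lem: kannan}. Put
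\[
 K(\lambda,\mu)=\ker\big(R_\lambda\otimes R_\mu\longrightarrow R_{\lambda+\mu}\big).
\]

\begin{prop}\label{prop: exact}
Let $\lambda,\mu,\nu\in\Lambda^+$, with $\lambda$ and $\mu$ regular. Then the kernel of the multiplication $R_\lambda\otimes R_\mu\otimes R_\nu\to R_{\lambda+\mu+\nu}$ equals
\[
 K(\lambda,\mu)\otimes R_\nu+R_\lambda\otimes K(\mu,\nu).
\]
Equivalently, the multiplication map $R_\lambda\otimes K(\mu,\nu)\to K(\lambda+\mu,\nu)$ is surjective.
\end{prop}

\begin{proof}
The annihilator of $K(\lambda,\mu)$ in $S(\lambda)\otimes S(\mu)$ is the span of the operators $g\otimes g$ with $g\in G$, and similarly for $K(\mu,\nu)$. Hence an element $x\in S(\lambda)\otimes S(\mu)\otimes S(\nu)\subset\End(M)$ which annihilates the displayed sum commutes with $\mathcal A_{12}$ and with $\mathcal A_{23}$. By Theorem~\ref{teo: centralizer} it commutes with $\End_G(M)$. By the double centralizer theorem, $x$ is a linear combination of operators $g\otimes g\otimes g$. So $x$ annihilates the whole kernel.
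\end{proof}

\begin{teo}\label{teo: quadrics}
Let $\lambda\in\Lambda^+$ be regular. Then $A(\lambda)$ is a quadratic algebra, and the homogeneous ideal of $X\subset\mathbb P(S(\lambda))$ is generated by the entries of the commutators $[\psi,x\otimes x]$ with $\psi\in\End_G(M(\lambda)\otimes M(\lambda))$.
\end{teo}

\begin{proof}
We show by induction on $n\geqslant2$ that the kernel of $R_\lambda^{\otimes n}\to R_{n\lambda}$ is the sum of the subspaces
\[
 R_\lambda^{\otimes(i-1)}\otimes K(\lambda,\lambda)\otimes R_\lambda^{\otimes(n-i-1)},\qquad1\leqslant i\leqslant n-1.
\]
Let $n\geqslant3$. By induction, the quotient of $R_\lambda^{\otimes n}$ by the subspaces with $i\leqslant n-2$ is $R_{(n-1)\lambda}\otimes R_\lambda$. By Proposition~\ref{prop: exact}, applied to $((n-2)\lambda,\lambda,\lambda)$, the last subspace maps onto $K((n-1)\lambda,\lambda)$. This completes the induction. Hence $A(\lambda)$ is quadratic, and the ideal of $X$ is generated by the image of $K(\lambda,\lambda)$ in $\mathrm{Sym}^2R_\lambda$.

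By the double centralizer theorem, the annihilator of $K(\lambda,\lambda)$ consists of those $y\in S(\lambda)\otimes S(\lambda)$ which commute with every $\psi\in\End_G(M(\lambda)\otimes M(\lambda))$. So $K(\lambda,\lambda)$ is spanned by the entries of the commutators $[\psi,y]$, regarded as linear forms in $y$. Setting $y=x\otimes x$ gives the stated generators.
\end{proof}

Let $X_i$, for $i\in I$, be the boundary divisors of $X$. The $G\times G$-orbit closures are the intersections $X_J=\bigcap_{j\in J}X_j$. We have $\mathcal O(X_i)=\mathcal L_{\alpha_i}$, and for dominant $\lambda$ the restriction $R_\lambda\to\Gamma(X_J,\mathcal L_\lambda)$ is surjective with kernel $\sum_{j\in J}R_{\lambda-\alpha_j}$ (see \cite[\S8]{CP} and \cite[\S6.2]{BK}).

\begin{cor}\label{cor: orbits}
Let $\lambda\in\Lambda^+$ be regular.
\begin{itemize}
\item[i)] For every $J\subset I$, the homogeneous ideal of $X_J\subset\mathbb P(S(\lambda))$ is generated by linear and quadratic forms.
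\item[ii)] For every $\nu\in\Lambda^+$, the $A(\lambda)$-module $\bigoplus_{n\geqslant0}\Gamma(X,\mathcal L_{n\lambda+\nu})$ is generated in degree zero, and its relations are generated in degree one.
\end{itemize}
\end{cor}

\begin{proof}
i) The ideal of $X_J$ in $A(\lambda)$ is $\bigoplus_{n\geqslant1}\sum_{j\in J}R_{n\lambda-\alpha_j}$. Since $2\lambda-\alpha_j$ is dominant, we have $R_{n\lambda-\alpha_j}=R_{(n-2)\lambda}R_{2\lambda-\alpha_j}$ for $n\geqslant2$. So this ideal is generated in degree at most two, and we conclude by Theorem~\ref{teo: quadrics}.

ii) The module is the quotient of $A(\lambda)\otimes R_\nu$ by $\bigoplus_{n\geqslant1}K(n\lambda,\nu)$. Apply Proposition~\ref{prop: exact} to $((n-1)\lambda,\lambda,\nu)$ for $n\geqslant2$.
\end{proof}

\begin{ex}
Let $G=\mathrm{SL}(3)$ and $\lambda=\rho$. Then $M(\rho)=\mathfrak{sl}(3)\oplus\C$, and $X$ is the variety of complete collineations of the plane, embedded in $\mathbb P^{64}$. We have $\dim R_{2\rho}=27^2+2\cdot10^2+8^2+1=994$. So the ideal of $X$ is minimally generated by $\binom{66}{2}-994=1151$ quadrics.
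\end{ex}

The last example shows that regularity cannot be omitted from Theorems~\ref{teo: centralizer} and~\ref{teo: quadrics}.

\begin{ex}
Let $G=\mathrm{SL}(n)$ with $n\geqslant4$, and let $\lambda=\omega_2$. Then $M(\lambda)=\bigwedge^2\C^n$, and $A(\lambda)$ is the algebra generated by the $2\times2$ minors of a generic $n\times n$ matrix. By \cite{BCV} it has minimal relations of degree three. The proof of Proposition~\ref{prop: exact} then shows that $\mathcal A\neq\End_G(M)$ for $\lambda=\mu=\nu=\omega_2$.
\end{ex}

\end{document}
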